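\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf Axisymmetric vanishing viscosity solutions: renormalization in $L^1$ and energy conservation without moments}\\[2em]
\small
{\bf Abstract:} We consider inviscid limits of axisymmetric Navier--Stokes flows without swirl. If the initial relative vorticity is merely integrable, we prove that the relative vorticities converge strongly, along a subsequence, to a renormalized solution. We also prove that the kinetic energy is conserved if the relative vorticity is in $L(\log L)^\alpha$ with $\alpha>1/2$ and its positive and negative parts lie in $L^p$ and $L^q$ with $1/p+1/q<3/2$. No moment of the vorticity has to be finite. In particular, the result applies to all finite energy data with nonnegative relative vorticity in $L^1\cap L^p$, $p>1$.
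\end{flushleft}

\tableofcontents

\section{Introduction}

An incompressible flow in $\R^3$ that is axisymmetric and has no swirl is described by a single scalar on a half-plane, and at a fixed distance from the axis it behaves much like a planar flow. The analogy deteriorates at large distances. A vortex ring that moves outwards is stretched, and a small amount of circulation can then store a large amount of energy. For rough solutions it is therefore not clear that the energy remains at a finite distance from the axis, even for a finite time.

This paper concerns the Euler flows that arise from the axisymmetric Navier--Stokes equations as the viscosity vanishes. Nobili and Seis \cite{NS} proved three theorems about them: on compactness, on renormalization in the sense of DiPerna and Lions \cite{DL}, and on conservation of energy. We weaken the hypotheses of all three.

The planar theory indicates how far one may hope to go. There, vanishing viscosity solutions are renormalized for vorticities in $L^p$ with $p>1$ \cite{CS} and with $p=1$ \cite{CNSS}, and the vorticities converge strongly \cite{CCS,NSW}. The energy is conserved for $p>1$ \cite{CLNS}, and more generally in $L(\log L)^\alpha$ with $\alpha>1/2$ \cite{LMP,Ciampa}.

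To state the axisymmetric results, we first fix the setting. The Navier--Stokes equations with viscosity $\nu\in(0,1]$ read
\begin{equation}\label{NSE}
\partial_tu_\nu+u_\nu\cdot\nabla u_\nu+\nabla P_\nu=\nu\Delta u_\nu,\qquad \nabla\cdot u_\nu=0,\qquad u_\nu(0)=u_0,
\end{equation}
in $\R^3$. Setting $\nu=0$ gives the Euler equations, which we understand as follows.

\begin{definition}
A divergence-free field $u\in L^2_\loc([0,T)\times\R^3)^3$ is a \emph{distributional solution} of the Euler equations with datum $u_0$ if
\[
\int_0^T\!\!\int_{\R^3}(u\cdot\partial_tF+u\otimes u:\nabla F)\,dxdt+\int_{\R^3}u_0\cdot F(0)\,dx=0
\]
whenever $F\in C_c^\infty([0,T)\times\R^3)^3$ is divergence-free.
\end{definition}

In cylindrical coordinates $(r,\theta,z)$, our velocities have the form $u=u^r(r,z)e_r+u^z(r,z)e_z$. Their curl is $\omega e_\theta$, where the vorticity $\omega=\partial_zu^r-\partial_ru^z$ is a function on $\HH=\{(r,z):r>0\}$. The velocity is recovered by the Biot--Savart law
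\begin{equation}\label{BS}
u(x)=\BS\omega(x)=\int_{\R^3}(\omega e_\theta)(\bar x)\times K(x-\bar x)\,d\bar x,\qquad K(x)=\frac{x}{4\pi|x|^3}.
\end{equation}
In an ideal fluid, the relative vorticity $\xi=\omega/r$ formally satisfies
\begin{equation}\label{transport}
\partial_t\xi+u\cdot\nabla\xi=0.
\end{equation}
For the data considered here, $u\xi$ need not be locally integrable, and \eqref{transport} has to be renormalized.

\begin{definition}
Let $u\in L^1_\loc([0,T]\times\R^3)^3$ be divergence-free. We call $\xi$ a \emph{renormalized solution} of \eqref{transport} with datum $\xi_0$ if
\[
\int_0^T\!\!\int_{\R^3}\beta(\xi)(\partial_t\varphi+u\cdot\nabla\varphi)\,dxdt+\int_{\R^3}\beta(\xi_0)\varphi(0)\,dx=0
\]
for all $\varphi\in C_c^\infty([0,T)\times\R^3)$ and all bounded $\beta\in C^1(\R)$ that vanish in a neighborhood of $0$. A measurable map $X$ is a \emph{measure preserving flow} of $u$ if $X(\cdot,x)$ is an absolutely continuous integral curve of $u$ starting from $x$, for almost every $x$, and each $X(t,\cdot)$ preserves the Lebesgue measure.
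\end{definition}

The half-plane carries the measure $d(r,z)$, so that $\|\xi\|_{L^1(\R^3)}=2\pi\|\omega\|_{L^1(\HH)}$. Our standing assumption is
\begin{equation}\label{data}
\xi_0\in L^1(\R^3)\text{ is axisymmetric},\qquad \omega_0=r\xi_0,\qquad u_0=\BS\omega_0 .
\end{equation}
For such data, Gallay and \v{S}ver\'ak \cite{GS} constructed a unique global mild solution $u_\nu$ of \eqref{NSE}. We denote its vorticity by $\omega_\nu=r\xi_\nu$. We write $\xi_0\in L(\log L)^\alpha$ if $\int_{\R^3}|\xi_0|\log^\alpha(e+|\xi_0|)\,dx<\infty$. This class contains $L^1\cap L^p(\R^3)$ for every $p>1$.

We begin with the passage to the limit.

\begin{theorem}[Compactness]\label{T1}
Assume \eqref{data} and let $T>0$. Every sequence of viscosities tending to zero has a subsequence $\{\nu_k\}$ such that
\[
\xi_{\nu_k}\to\xi\quad\text{in }C([0,T];L^1_\weak(\R^3)),\qquad u_{\nu_k}\to u\quad\text{in }C([0,T];L^1_\loc(\R^3)),
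\]
where $u=\BS(r\xi)$. If $\xi_0\in L(\log L)^{1/2}$, then $u_{\nu_k}\to u$ in $C([0,T];L^2_\loc(\R^3))$, and $u$ is a distributional solution of the Euler equations.
\end{theorem}

Convergence to an Euler solution was shown in \cite{JWY,NS} for $\xi_0\in L^1\cap L^p$ with $p>1$. Existence of solutions in $L(\log L)^\alpha$ with $\alpha>1/2$ is due to Chae and Imanuvilov \cite{CI}. The exponent $1/2$ in Theorem \ref{T1} cannot be lowered. Indeed, let $\omega_0=d^{-2}|\log d|^{-3/2}\one_{d<1/2}$, where $d$ is the distance to $(1,0)\in\HH$. Then $\xi_0\in L(\log L)^\alpha$ for all $\alpha<1/2$. The circulation around the circle of radius $d$ is of order $|\log d|^{-1/2}$, and so $u_0\notin L^2_\loc$.

Renormalization requires nothing beyond \eqref{data}.

\begin{theorem}[Renormalization]\label{T2}
Assume \eqref{data}, and let $\nu_k$, $u$ and $\xi$ be as in Theorem \ref{T1}. Then $\xi$ is a renormalized solution of \eqref{transport}, and $\xi(t,X(t,\cdot))=\xi_0$ for a measure preserving flow $X$ of $u$. Moreover,
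\[
\xi_{\nu_k}\to\xi\quad\text{strongly in }C([0,T];L^p(\R^3))
\]
for $p=1$, and for every $p\in(1,\infty)$ such that $\xi_0\in L^p(\R^3)$.
\end{theorem}

For $\xi_0\in L^1\cap L^p$ with $p>1$, renormalization is \cite[Theorem 2]{NS}. Brkic and Wiedemann \cite{BW} added strong convergence in $L^p$ for compactly supported data. Theorem \ref{T2} reaches the endpoint $p=1$, as \cite{CNSS,CCS} do in the plane.

Our main result is about the energy. We write $f_\pm=\max(\pm f,0)$.

\begin{theorem}[Energy conservation]\label{T3}
In addition to \eqref{data}, let $u_0\in L^2(\R^3)^3$ and $\xi_0\in L(\log L)^\alpha$ for some $\alpha>1/2$. Suppose that $(\xi_0)_+\in L^p(\R^3)$ and $(\xi_0)_-\in L^q(\R^3)$, where $p,q\in[1,\infty]$ satisfy either
\begin{equation}\label{pq}
\frac1p+\frac1q<\frac32
\end{equation}
or $p=q=4/3$. Then the sequence from Theorem \ref{T1} satisfies
\[
u_{\nu_k}\to u\quad\text{in }C([0,T];L^2(\R^3)),\qquad \nu_k\int_0^T\|\nabla u_{\nu_k}\|_{L^2(\R^3)}^2\,dt\to0,
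\]
and $\|u(t)\|_{L^2(\R^3)}=\|u_0\|_{L^2(\R^3)}$ for all $t\in[0,T]$.
\end{theorem}

Condition \eqref{pq} admits $p=1$ and $q>2$. Thus, if $\xi_0$ is nonnegative, or just bounded from below, it suffices that the energy is finite and that $\xi_0\in L(\log L)^\alpha$ with $\alpha>1/2$. This is the range of $\alpha$ in the planar results \cite{LMP,Ciampa}.

In \cite{NS}, energy conservation is obtained for nonnegative $\xi_0\in L^1\cap L^p$ with $p>3/2$ and finite impulse $\int_\HH r^2\omega_0\,d(r,z)$. The strongest earlier result known to us is that of Bae, Chen and Kim \cite[Theorems A--C]{BCK}. They treat limits of regular Euler flows with forces that vanish in $L^1((0,T);L^2)$, and limits of kinetic equations. For $\xi_0\in L^1\cap L^p$, these limits conserve energy if $p\ge4/3$. If $1<p<4/3$, their data satisfy two more hypotheses: the absolute impulse $\int_\HH r^2|\omega_0|\,d(r,z)$ is finite, and one of $(\xi_0)_\pm$ lies in $L^{p^\sharp}$, where $p^\sharp=4p/(3p-1)$.

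Theorem \ref{T3} covers all of these data in the vanishing viscosity setting, and below $4/3$ it goes further in three ways. It needs no moment. It replaces $p^\sharp$ by any exponent above $2p/(3p-2)$, which is strictly smaller than $p^\sharp$. And it allows vorticities that belong to no $L^p$ with $p>1$. This does not conflict with the sharpness of $p^\sharp$ shown in \cite{BCK}, which refers to the growth of the absolute impulse. We never estimate that quantity. For $p=q=4/3$, our bound on the energy flux is the one from \cite{BCK}, and only the treatment of the viscous dissipation is added.

The difficulty in Theorem \ref{T3} is to bound the energy flux through a large cylinder. With a fixed cut-off function, the flux is cubic in $u$. For $p<4/3$ the available bound on it grows with the radius, and for $p<6/5$ the vorticity does not control $u$ in $L^3_\loc$ at all. We therefore use a cut-off that depends on the solution. It is constant across every radial interval in which positive vorticity accumulates, so that no flux is measured there. The cut-off moves with the mean radial velocity of such a cluster, and the singular self-interaction of the cluster cancels in this mean. The cancellation comes from the antisymmetry of the kernel, which is familiar from \cite{Delort} and is also used in \cite{BCK}. The cut-off is built from the projection onto monotone functions, a tool that we borrow from the theory of sticky particles \cite{BG,NaSa}. We are not aware of an earlier use of it in energy estimates.

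Some questions remain. For $\xi_0$ only in $L^1$, we do not claim that $u$ solves the momentum equation. We also do not know whether Theorem \ref{T3} holds for $\alpha=1/2$, or for general sign-changing data in $L^1\cap L^p$ with $p<4/3$.

Below, $\nabla$ and $\Delta$ are the operators on $\R^3$, and $p'$ is the exponent dual to $p$. Sets such as $\{r<R\}$ are subsets of $\R^3$ with the measure $dx$, unless they are intersected with $\HH$. We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,2]$ and $\eta=1$ on $[3,\infty)$. We also fix a radial mollifier $\phi\ge0$ supported in the unit ball of $\R^3$, and write $M_\ell$ for the convolution with $\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$.

Section \ref{S2} collects consequences of the Biot--Savart law, Section \ref{S3} treats the linear transport equation, and Section \ref{S4} contains the viscous estimates. The three theorems are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. The facts that we need about the monotone projection are proved in the appendix.

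\section{Bounds from the Biot--Savart law}\label{S2}

In this section, $\omega=r\xi\in L^1(\HH)$ is independent of time and $u=\BS\omega$. For $\ell\in(0,\infty]$ and $y\in\R^2$, we put $J_\ell(y)=|y|^{-1}\one_{|y|\le\ell}$. The symbol $*$ denotes convolution in $\R^2$, and functions on $\HH$ are extended by zero.

The first lemma compares $u$ with planar potentials; see also \cite[Section 2]{GS}.

\begin{lemma}\label{L1}
For every $\ell>0$, we have
\[
|u|\le J_\infty*|\omega|,\qquad |u-M_\ell u|\le J_\ell*|\omega|,\qquad |M_\ell u|+\ell|\nabla M_\ell u|\lesssim\frac1{\ell+|\cdot|}*|\omega|.
\]
Moreover, with $y=(r,z)$ and $\bar y=(\bar r,\bar z)$, we have $u^r(y)=\int_\HH G(y,\bar y)\omega(\bar y)\,d\bar y$, where
\begin{equation}\label{anti}
|G(y,\bar y)|\le\frac1{|y-\bar y|},\qquad |G(y,\bar y)+G(\bar y,y)|\le\frac1{\bar r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the circle in $\R^3$ with coordinates $\bar y$, and let $x$ have coordinates $y$. The distance from $x$ to $C$ is $|y-\bar y|$, and the length of $C\cap B_\rho(x)$ is at most $2\pi\rho$. Hence $\int_C|K(x-\bar x)|\,d\mathcal H^1(\bar x)\le|y-\bar y|^{-1}$, and
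\begin{equation}\label{circle}
\int_C(\ell+|x-\bar x|)^{-n}\,d\mathcal H^1(\bar x)\lesssim(\ell+|y-\bar y|)^{1-n}\qquad(n=2,3).
\end{equation}
By Newton's theorem, $M_\ell K(x)=K(x)\int_{B_{|x|}}\phi_\ell$. It follows that $|K-M_\ell K|\le|K|\one_{B_\ell}$ and $|M_\ell K|+\ell|\nabla M_\ell K|\lesssim(\ell+|x|)^{-2}$. Since $d\bar x=d\mathcal H^1d\bar y$, this proves the three bounds on $u$ and the first bound on $G$. Finally, \eqref{BS} gives
\[
G(y,\bar y)=\frac{\bar r(z-\bar z)}{4\pi}\int_0^{2\pi}\frac{\cos\theta\,d\theta}{(r^2+\bar r^2-2r\bar r\cos\theta+(z-\bar z)^2)^{3/2}}.
\]
Thus $G(y,\bar y)+G(\bar y,y)=(1-r/\bar r)G(y,\bar y)$, and the second bound follows from the first.
\end{proof}

We will often use the consequence
\begin{equation}\label{split}
\ell^{-1}\|u-M_\ell u\|_{L^1(\HH)}+\ell\|M_\ell u\|_{L^\infty}+\ell^2\|\nabla M_\ell u\|_{L^\infty}\lesssim\|\omega\|_{L^1(\HH)}.
\end{equation}
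The energy at small scales is controlled by the convex function
\[
\Phi(s)=|s|\log^{1/2}(e+|s|).
\]

\begin{lemma}\label{L2}
For $f\ge0$ on $\R^2$ and $\ell\le1$, we have
\[
\|J_\ell*f\|_{L^2(\R^2)}^2\lesssim\|\Phi(f)\|_{L^1(\R^2)}\sup_D\int_D\Phi(f)\,dy+\ell\|f\|_{L^1(\R^2)},
\]
where $D$ ranges over the discs of radius $2\ell$.
\end{lemma}

\begin{proof}
Since $J_\ell*J_\ell(y)\lesssim\one_{|y|\le2\ell}\log(4\ell/|y|)$, the left-hand side is bounded by a multiple of
\[
\iint_{|y-\bar y|\le2\ell}f(y)f(\bar y)\log\frac{4\ell}{|y-\bar y|}\,dyd\bar y .
\]
Where both $f(y)$ and $f(\bar y)$ exceed $|y-\bar y|^{-1}$, the integrand is at most $C\Phi(f(y))\Phi(f(\bar y))$. This gives the first term. Elsewhere $f(y)f(\bar y)\le(f(y)+f(\bar y))/|y-\bar y|$, which gives the second.
\end{proof}

We also need to know how the Sobolev estimates depend on the distance from the axis. For $1<p<2$, let $1/p^*=1/p-1/2$.

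\begin{lemma}\label{L3}
Let $0\le R_1<R_2$ and $R_2\ge1$. If $1<p<2$, then
\[
\|u\|_{L^{p^*}(\{R_1<r<R_2\})}\lesssim R_2^{1/2}\|\xi\|_{L^p(\{r>R_1-1\})}+R_2^{1/p^*}\|\xi\|_{L^1(\R^3)}.
\]
If $p>2$, then $\|u\|_{L^\infty(\{r<R_2\})}\lesssim R_2^{1/2}\|\xi\|_{L^1\cap L^p(\R^3)}$.
\end{lemma}

\begin{proof}
We write $J_\infty=J_\ell+(J_\infty-J_\ell)$ with $\ell\le1$. The first kernel only sees $f=|\omega|\one_{R_1-1<r<R_2+1}$, and $\|f\|_{L^p(\HH)}\lesssim R_2^{1/p'}\|\xi\|_{L^p(\{r>R_1-1\})}$.

If $p<2$, we take $\ell=1$. We apply the Hardy--Littlewood--Sobolev inequality to the first kernel and note that the second lies in $L^{p^*}(\R^2)$. Passing from $d(r,z)$ to $dx$ costs a factor $R_2^{1/p^*}$, and $1/p^*+1/p'=1/2$. If $p>2$, H\"older's inequality gives $|u|\lesssim\ell^{1-2/p}\|f\|_{L^p(\HH)}+\ell^{-1}\|\omega\|_{L^1(\HH)}$, and we take $\ell=R_2^{-1/2}$.
\end{proof}

\section{Linear transport by fields with integrable vorticity}\label{S3}

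If $\xi$ is only integrable, $u$ need not belong to $W^{1,1}_\loc$, and \cite{DL} does not apply. The substitute for fields whose gradient is a singular integral of an $L^1$ function was developed in \cite{BC13,CNSS}. In our case $\omega e_\theta$ is only locally integrable in $\R^3$, so we prove the version that we need. The method is known. It combines the logarithmic functional of \cite{CDL,BC13} with the superposition principle, as in \cite{ACF}, and with a time reversal in the spirit of \cite{BC06}.

The superposition principle \cite[Section 3]{AC} says the following. Let $\zeta\ge0$ be a weakly continuous distributional solution of $\partial_t\zeta+\nabla\cdot(u\zeta)=0$ with bounded mass and $\iint\zeta|u|/(1+|x|)\,dxdt<\infty$. Then there is a finite measure on $C([0,T];\R^3)$, concentrated on integral curves of $u$, whose marginal at each time $t$ is $\zeta(t)\,dx$.

\begin{theorem}\label{T4}
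Let $\xi\in L^\infty((0,T);L^1(\R^3))$ be axisymmetric and $u=\BS(r\xi)$. Then $u$ has a measure preserving flow $X$ with the following properties.

\noindent(i) For every $\zeta_0\in L^1(\R^3)$ there is a unique $S_t\zeta_0\in L^1(\R^3)$ with $(S_t\zeta_0)\circ X(t)=\zeta_0$, and $t\mapsto S_t\zeta_0$ is a renormalized solution of $\partial_t\zeta+u\cdot\nabla\zeta=0$.

\noindent(ii) If $\zeta_0$ is also nonnegative and bounded, this is the only nonnegative distributional solution in $L^\infty((0,T);L^1\cap L^\infty(\R^3))$ with datum $\zeta_0$.
\end{theorem}

\begin{proof}
In this proof, a solution is the weakly continuous representative of a nonnegative distributional solution in $L^\infty((0,T);L^1\cap L^\infty)$. By \eqref{split}, the divergence-free fields $M_\ell u$ are bounded and Lipschitz, and they tend to $u$ in $L^1_\loc$. Weak limits of the corresponding classical solutions provide, for each nonnegative $\zeta_0\in L^1\cap L^\infty$, a solution with
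\begin{equation}\label{norms}
\|\zeta(t)\|_{L^p}\le\|\zeta_0\|_{L^p}\qquad(1\le p\le\infty).
\end{equation}
By \eqref{split} with $\ell=1$, the superposition principle applies to every solution.

\emph{Step 1. Integral curves do not branch.} Let $\Theta$ be a finite measure on integral curves whose time marginals are at most $C\,dx$. Let $\Theta_x$ be its disintegration with respect to the initial marginal $\Theta^0$. We claim that $\Theta_x$ is a Dirac mass for $\Theta^0$-almost every $x$.

Let $\Pi$ be the restriction of $\int\Theta_x\otimes\Theta_x\,d\Theta^0(x)$ to the pairs $(\gamma,\tilde\gamma)$ of curves that stay in $B_R$. For $\delta>0$,
\begin{equation}\label{logest}
\int\log\Big(1+\frac{\|\gamma-\tilde\gamma\|_\infty}\delta\Big)d\Pi\le\int_0^T\!\!\int\frac{|u(t,\gamma(t))-u(t,\tilde\gamma(t))|}{\delta+|\gamma(t)-\tilde\gamma(t)|}\,d\Pi dt.
\end{equation}
Given $\eps>0$, write $\omega e_\theta=\Omega_1+\Omega_2+\omega e_\theta\one_{|x|>2R}$, where $\Omega_2\in C_c^\infty((0,T)\times B_{2R})^3$ and $\|\Omega_1\|_{L^1((0,T)\times B_{2R})}\le\eps$. When inserted into \eqref{BS}, the last two terms give fields that are Lipschitz on $B_R$, uniformly in time. For the last term this follows from \eqref{circle}. Their contribution to \eqref{logest} is thus bounded independently of $\delta$. For $\Omega_1$ we use
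\[
\frac{|K(x-\bar x)-K(\tilde x-\bar x)|}{\delta+|x-\tilde x|}\lesssim k_\delta(x-\bar x)+k_\delta(\tilde x-\bar x),\qquad k_\delta(x)=\frac1{|x|^2(\delta+|x|)}.
\]
By the bound on the marginals, its contribution is at most $C\eps\|k_\delta\|_{L^1(B_{3R})}\lesssim\eps\log(1+3R/\delta)$. We divide \eqref{logest} by $\log(1/\delta)$ and let $\delta\to0$. Fatou's lemma yields $\Pi(\gamma\neq\tilde\gamma)\lesssim\eps$. Since $\eps$ and $R$ are arbitrary, the claim follows.

\emph{Step 2. Uniqueness.} Applying Step 1 to a measure that represents a solution with datum $e^{-|x|}$, we obtain an integral curve $X(\cdot,x)$ for almost every $x$. Now add to this measure one that represents any other solution $\zeta$. Step 1, applied to the sum, shows that
\begin{equation}\label{push}
\zeta(t)\,dx=X(t)_\#(\zeta_0\,dx).
\end{equation}
So solutions are unique and satisfy \eqref{norms}. Taking $\zeta_0=\one_{B_n}$ and $n\to\infty$, we find $X(t)_\#dx\le dx$.

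\emph{Step 3. Transport by the flow.} All of the above also applies to the reversed field $-u(t-\cdot)$. Hence equality holds in \eqref{norms}. By \eqref{push}, $\int\zeta(t,X(t))\zeta_0\,dx=\|\zeta(t)\|_{L^2}^2$, and so
\[
\|\zeta(t,X(t))-\zeta_0\|_{L^2}^2\le\|\zeta(t)\|_{L^2}^2-2\|\zeta(t)\|_{L^2}^2+\|\zeta_0\|_{L^2}^2=0.
\]
If $|E|<\infty$, solving backwards gives a solution on $[0,t]$ with $\zeta(t)=\one_E$. Then $\zeta_0=\one_E\circ X(t)$, and conservation of mass shows that $X(t)$ preserves the measure. The map $f\mapsto f\circ X(t)$ is therefore an isometry of $L^1$. Its range contains $L^1\cap L^\infty$, so it is onto, and we let $S_t$ be its inverse. Finally,
\[
\int\beta(S_t\zeta_0)\varphi(t)\,dx=\int\beta(\zeta_0)\varphi(t,X(t))\,dx,
\]
and differentiating in $t$ gives the renormalized equation.
\end{proof}

\section{A priori estimates for the viscous equations}\label{S4}

By \cite[Theorem 1.1]{GS}, the vorticity $\omega_\nu$ belongs to $C([0,\infty);L^1(\HH))\cap C((0,\infty);L^\infty(\HH))$. It satisfies $\|\omega_\nu(t)\|_{L^1(\HH)}\le\|\omega_0\|_{L^1(\HH)}$, and $t\|\omega_\nu(t)\|_{L^\infty}\to0$ as $t\to0$. Lemma \ref{L1} gives $\|u\|_{L^\infty}^2\lesssim\|\omega\|_{L^1(\HH)}\|\omega\|_{L^\infty}$. Thus, for fixed $\nu$,
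\begin{equation}\label{kato}
\sqrt t\,\|u_\nu(t)\|_{L^\infty}\to0\quad\text{as }t\to0.
\end{equation}
By parabolic regularity, $u_\nu$ and its derivatives are bounded on compact time intervals in $(0,\infty)$.

We will decompose $\xi_\nu$ into axisymmetric solutions of the linear equation
\begin{equation}\label{lin}
\partial_t\zeta+u_\nu\cdot\nabla\zeta=\nu\Big(\Delta\zeta+\frac2r\partial_r\zeta\Big).
\end{equation}
In terms of $\sigma=r\zeta$, it reads
\begin{equation}\label{lin2}
\partial_t\sigma+\partial_r(u_\nu^r\sigma)+\partial_z(u_\nu^z\sigma)=\nu\big(\partial_r^2\sigma+\partial_z^2\sigma+\partial_r(\sigma/r)\big).
\end{equation}
The semigroup generated by the right-hand side obeys the estimates of the planar heat semigroup \cite[Section 3]{GS}. In particular, it maps derivatives of $L^1(\HH)$ functions to $L^1(\HH)$ with norm $C(\nu t)^{-1/2}$. By \eqref{kato}, Duhamel's formula is then a contraction on short time intervals. Hence each axisymmetric $\zeta_0\in L^1(\R^3)$ gives a unique mild solution $\zeta_\nu\in C([0,\infty);L^1(\R^3))$, and $\zeta_0=\xi_0$ gives $\xi_\nu$. These solutions are smooth for $t>0$. By interior parabolic estimates, their derivatives are integrable in $z$, locally uniformly in $t>0$ and $r>0$.

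We start with the familiar decay of convex integrals.

\begin{lemma}\label{L4}
Let $\beta\ge0$ be convex with $\beta(0)=0$. Then $\int\beta(\zeta_\nu(t))\,dx\le\int\beta(\zeta_0)\,dx$. If $\beta\in C^2$, then also
\[
\nu\int_0^\infty\!\!\int_{\R^3}\beta''(\zeta_\nu)|\nabla\zeta_\nu|^2\,dxdt\le\int_{\R^3}\beta(\zeta_0)\,dx.
\]
\end{lemma}

\begin{proof}
If $\beta''$ is continuous and compactly supported, then \eqref{lin} gives, for $t>0$,
\[
\frac d{dt}\int\beta(\zeta_\nu)\,dx+\nu\int\beta''(\zeta_\nu)|\nabla\zeta_\nu|^2\,dx=-4\pi\nu\int_\R\beta(\zeta_\nu)|_{r=0}\,dz\le0.
\]
Continuity in $L^1$ allows us to integrate from $t=0$. The general case follows by approximating $\beta$ from below.
\end{proof}

In particular, \eqref{lin} preserves nonnegativity and contracts every $L^p$ norm. Let $\Psi(s)=|s|$, or let $\Psi=\Phi$ if $\xi_0\in L(\log L)^{1/2}$. The choice $\beta=(2\Psi-\Psi(\lambda))_+$ shows that
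\begin{equation}\label{ui}
\lim_{\lambda\to\infty}\,\sup_{\nu,t}\int_{\{|\xi_\nu(t)|>\lambda\}}\Psi(\xi_\nu(t))\,dx=0.
\end{equation}

Next we show that solutions are weakly equicontinuous and that no mass is lost at infinity.

\begin{lemma}\label{L5}
Let $\zeta_0\in L^1(\R^3)$ be axisymmetric and $\varphi\in C_c^\infty(\R^3)$. The functions $t\mapsto\int\zeta_\nu(t)\varphi\,dx$ are equicontinuous on $[0,T]$, and
\[
\lim_{R\to\infty}\,\sup_{\nu,\,t\le T}\int_{\{|x|>R\}}|\zeta_\nu(t)|\,dx=0 .
\]
\end{lemma}

\begin{proof}
By linearity and $L^1$ contraction, we may assume that $\zeta_0$ is nonnegative and bounded. We have
\begin{equation}\label{weak}
\frac d{dt}\int\zeta_\nu\varphi\,dx=\int\zeta_\nu\Big(u_\nu\cdot\nabla\varphi+\nu\Delta\varphi-\frac{2\nu}r\partial_r\varphi\Big)dx-4\pi\nu\int_\R(\zeta_\nu\varphi)|_{r=0}\,dz.
\end{equation}
The advection term is bounded by \eqref{split}, and the other terms are $O(\nu)$. This proves equicontinuity. Now take $\varphi=\eta(|x|/R)$. The last two terms are then nonpositive. By \eqref{split}, the first two are at most $C(\ell+(R\ell)^{-1}+R^{-2})$. We choose $\ell=R^{-1/2}$ and integrate in time.
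\end{proof}

The following lemma excludes anomalous dissipation at bounded distance from the axis.

\begin{lemma}\label{L6}
If $\xi_0\in L(\log L)^{1/2}$, then $\nu\int_0^T\int_{\{r<R\}}\omega_\nu^2\,dxdt\to0$ as $\nu\to0$, for every $R$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ and $f=(|\xi_\nu|-\lambda)_+$. The quantity $rf(r,z)$ is bounded both by $\int_0^\infty|\partial_rf(\bar r,z)|\bar r\,d\bar r$ and by $\int_\R|\partial_zf(r,\bar z)|r\,d\bar z$. Multiplying these bounds and integrating gives
\[
\int_\HH f^2r^2\,d(r,z)\lesssim\|\nabla f\|_{L^1(\R^3)}^2 .
\]
Define $\beta$ by $\beta(0)=\beta'(0)=0$ and $1/\beta''(s)=(e+|s|)\log^{1/2}(e+|s|)$. Then $\beta\le2\Phi$, and $1/\beta''(s)\le4\Phi(s)$ for $|s|\ge1$. By the Cauchy--Schwarz inequality,
\[
\|\nabla f\|_{L^1(\R^3)}^2\le4\int\beta''(\xi_\nu)|\nabla\xi_\nu|^2\,dx\int_{\{|\xi_\nu|>\lambda\}}\Phi(\xi_\nu)\,dx.
\]
Since $\xi_\nu^2\le2f^2+2\lambda|\xi_\nu|$, Lemma \ref{L4} yields
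\[
\nu\int_0^T\!\!\int_{\{r<R\}}\omega_\nu^2\,dxdt\lesssim R\|\Phi(\xi_0)\|_{L^1}\sup_t\int_{\{|\xi_\nu|>\lambda\}}\Phi(\xi_\nu)\,dx+\nu TR^2\lambda\|\xi_0\|_{L^1}.
\]
We let $\nu\to0$ and then $\lambda\to\infty$, using \eqref{ui}.
\end{proof}

We close this section with the energy equality. It is proved in \cite{NS} for $\xi_0\in L^1\cap L^p$ with $p>1$. The usual persistence argument gives it under \eqref{data}.

\begin{lemma}\label{L7}
If $u_0\in L^2(\R^3)^3$, then $u_\nu\in C([0,\infty);L^2)\cap C^\infty((0,\infty);H^n)$ for all $n$, and
\[
\|u_\nu(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u_\nu\|_{L^2}^2\,ds=\|u_0\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
By \eqref{split}, $u_\nu(t)$ is bounded in the space $L^1_{\mathrm{uloc}}$ of uniformly locally integrable fields. The velocity form of the mild equation says that $u_\nu$ is a fixed point of
\[
v\mapsto e^{\nu t\Delta}u_0-\int_0^te^{\nu(t-s)\Delta}\mathbb P\,\nabla\cdot(u_\nu\otimes v)\,ds,
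\]
where $\mathbb P$ is the Leray projection. The kernel of $e^{t\Delta}\mathbb P\nabla\cdot$ has $L^1$ norm $Ct^{-1/2}$. By \eqref{kato}, if $t_0$ is small, this map is a contraction both on $L^\infty((0,t_0);L^1_{\mathrm{uloc}})$ and on the smaller space $C([0,t_0];L^2)$. So $u_\nu$ belongs to the latter. As $u_\nu$ is bounded at positive times, the argument can be iterated up to any time. A bounded mild solution of finite energy is a strong solution for $t>0$, so it satisfies the energy equality between positive times. Continuity in $L^2$ extends the equality to $t=0$.
\end{proof}

\section{The inviscid limit. Proof of Theorem \ref{T1}}\label{S5}

The estimates above give weak compactness of the vorticity. We turn this into strong compactness of the velocity by treating large and small scales separately.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{ui}, Lemma \ref{L5} and the Dunford--Pettis theorem, the functions $\xi_\nu(t)$ with $t\le T$ lie in a weakly compact subset of $L^1(\R^3)$. Lemma \ref{L5} and the Arzel\`a--Ascoli theorem give a subsequence that converges to some $\xi$ in $C([0,T];L^1_\weak)$. Let $u=\BS(r\xi)$.

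By \eqref{split}, $M_\ell u(t,x)$ is a linear functional of $\xi(t)\in L^1$ with norm at most $C/\ell$. Thus $M_\ell u_{\nu_k}(t_k)\to M_\ell u(t)$ pointwise and boundedly whenever $t_k\to t$. It follows that
\begin{equation}\label{low}
M_\ell u_{\nu_k}\to M_\ell u\quad\text{in }C([0,T];L^2_\loc(\R^3)).
\end{equation}
The remainders $u_\nu-M_\ell u_\nu$ and $u-M_\ell u$ are $O(R\ell)$ in $L^1(\{r<R\})$. This proves the first assertion.

Now let $\xi_0\in L(\log L)^{1/2}$, and put $f=|\omega_\nu|\one_{r<R+1}$. Then $\Phi(f)\le C(R)\,r\Phi(\xi_\nu)\one_{r<R+1}$. By \eqref{ui}, the integral of $\Phi(f)$ over discs of radius $2\ell$ tends to zero with $\ell$, uniformly in the disc, in $\nu$ and in $t$. Lemmas \ref{L1} and \ref{L2} give
\begin{equation}\label{high}
\lim_{\ell\to0}\,\sup_{\nu,t}\|u_\nu(t)-M_\ell u_\nu(t)\|_{L^2(\{r<R\})}=0.
\end{equation}
By Fatou's lemma, the same holds for $u$. Together with \eqref{low}, this proves convergence in $C([0,T];L^2_\loc)$. We may therefore pass to the limit in the weak form of \eqref{NSE}.
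\end{proof}

\section{Renormalization and strong convergence. Proof of Theorem \ref{T2}}\label{S6}

We compare the linear equations \eqref{lin} with their inviscid limit. As in \cite{CCS,NSW,BW}, strong convergence comes from the conservation of norms in the limit.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $X$ and $S_t$ be given by Theorem \ref{T4} for the limit field $u$. Consider first a nonnegative axisymmetric datum $\zeta_0\in L^1\cap L^\infty$. By Lemmas \ref{L4} and \ref{L5}, the sequence $\zeta_{\nu_k}$ is precompact in $C([0,T];L^2_\weak)$. By \eqref{weak} and Theorem \ref{T1}, each limit point is a solution as in Theorem \ref{T4}(ii), and so it equals $S_t\zeta_0$.

If $t_k\to t$, then $\zeta_{\nu_k}(t_k)\rightharpoonup S_t\zeta_0$ in $L^2$, and
\[
\|\zeta_{\nu_k}(t_k)\|_{L^2}\le\|\zeta_0\|_{L^2}=\|S_t\zeta_0\|_{L^2}.
\]
Hence the convergence is strong in $L^2$. By Lemma \ref{L5} and the $L^\infty$ bound, it is strong in $L^p$ for all $p\in[1,\infty)$. As $\{t_k\}$ was arbitrary,
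\[
\zeta_{\nu_k}\to S_t\zeta_0\quad\text{in }C([0,T];L^p(\R^3)).
\]
The viscous solution operators and $S_t$ are linear contractions in $L^p$. The convergence therefore extends by density to all axisymmetric $\zeta_0\in L^1\cap L^p$. Taking $\zeta_0=\xi_0$, we obtain $\xi(t)=S_t\xi_0$, and Theorem \ref{T4}(i) completes the proof.
\end{proof}

\section{The energy far from the axis. Proof of Theorem \ref{T3}}\label{S7}

In this section the hypotheses of Theorem \ref{T3} are in force. Until the final proof, we assume \eqref{pq} and drop the index $\nu$. Constants may depend on $\alpha$, $p$, $q$, $T$ and the data, but not on $\nu$, $t$ or the length scales $R$, $s$ and $\ell$. In particular, $\|u\|_{L^2}\lesssim1$.

The reflection $z\mapsto-z$ reverses the sign of the vorticity, so we may assume $p\le q$. Then $q>4/3$. If $q>2$, we set $\vartheta=0$. If $q\le2$, then $p>1$, and after slightly lowering the exponents we may assume $1<p\le q<2$. In this case we define $m$ and $\vartheta$ by
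\[
\frac1m=\frac1q-\frac12=\frac{\vartheta}{p'} .
\]
Condition \eqref{pq} says precisely that $\vartheta<1$. In both cases we put
\[
\eps=\frac{1-\vartheta}4,\qquad \Lambda=R^{1-\eps},
\]
where $R\ge10$ is so large that $\Lambda\ge\|\omega_0\|_{L^1(\HH)}$.

Let $\sigma\ge0$ and $\tau\ge0$ solve \eqref{lin2} with data $(\omega_0)_+$ and $(\omega_0)_-$, so that $\omega=\sigma-\tau$. By Lemma \ref{L4}, their integrals over $\HH$ are at most $\|\omega_0\|_{L^1(\HH)}$, and
\begin{equation}\label{sigmatau}
\|\sigma\|_{L^p(\HH\cap\{r<8R\})}\lesssim R^{1/p'},\qquad\|\tau\|_{L^q(\HH\cap\{r<8R\})}\lesssim R^{1/q'}.
\end{equation}
We split $u=v+w$. If $q>2$, we take $v=u$ and $w=0$. Otherwise we take $v=\BS\sigma$ and $w=-\BS\tau$. By Lemma \ref{L3}, in both cases
\begin{equation}\label{vB}
|v-\BS\sigma|\lesssim R^{1/2}\le\Lambda\quad\text{on }\{r<8R\}.
\end{equation}

We now construct the cut-off. For $t>0$ and $r>0$, let
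\[
\mu(t,r)=\int_\R\sigma(t,r,z)\,dz,\qquad b(t,r)=r+\frac1\Lambda\int_r^\infty\mu(t,\bar r)\,d\bar r .
\]
Then $r\le b\le r+1$ and $\partial_rb=1-\mu/\Lambda\le1$. On $I=[R,4R]$, let $B$ be a primitive of $b(t,\cdot)$, let $A$ be the largest convex function below $B$, and set $a=\partial_rA$. We call $\mathcal C=\{A=B\}$ the \emph{contact set}, and we call the components of $I\setminus\mathcal C$ \emph{gaps}. For a function $f$ on $I$, we let $\av f$ equal $f$ on $\mathcal C$ and the mean of $f$ on each gap. All of these objects depend on $t$.

By Lemma \ref{LA}(i) in the appendix, $0\le\partial_ra\le1$, and $a=b$ at interior contact points. On a gap $(\rho_1,\rho_2)$, the function $a$ is constant and
\[
\rho_2\le b(\rho_2)\le a\le b(\rho_1)\le\rho_1+1 .
\]
So gaps have length at most $1$, and $r\le a\le r+1$ on $I$.

We call $\G=\mathcal C\cap[\frac32R,\frac72R]$ the set of \emph{good radii}. Every $\rho\in\G$ satisfies
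\begin{equation}\label{good}
\mu(\rho)\le\Lambda,\qquad\int_{\rho-s}^{\rho+s}\mu\,dr\le4\Lambda s\quad\text{for all }s>0 .
\end{equation}
Indeed, for $s\le1$, Lemma \ref{LA}(ii) gives $\int(2s-|r-\rho|)_+\mu\,dr\le4\Lambda s^2$, which implies both bounds. For $s>1$ we use $\int\mu\,dr\le\Lambda$. Summing \eqref{good} over dyadic scales, we obtain for $s\le2$
\begin{equation}\label{good2}
\int_0^\infty\frac{\mu\,dr}{s+|r-\rho|}\lesssim\Lambda\log\frac8s,\qquad\int_{\rho-s}^{\rho+s}\frac{\mu\,dr}{|r-\rho|^{1/2}}\lesssim\Lambda\sqrt s.
\end{equation}

The cut-off is
\[
\chi(t,r)=\eta\big(a(t,r)/R\big)\quad\text{on }I,
\]
extended by $0$ for $r<R$ and by $1$ for $r>4R$. It equals $1$ for $r\ge3R$, and its derivatives are supported in $I'=[2R-1,3R]$. The end points of every gap that meets $I'$ are good radii. Moreover, $|\partial_r\chi|\lesssim R^{-1}\one_\G$ almost everywhere.

Let $j_v=\int\sigma v^r\,dz$ and $j_w=\int\sigma w^r\,dz$. Integrating \eqref{lin2} gives $\Lambda\partial_tb=j_v+j_w-\nu(\partial_r\mu+\mu/r)$. By Lemma \ref{LA}(iii), for almost every $t$,
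\begin{equation}\label{dtchi}
\partial_t\chi=\frac{\eta'(a/R)}{R\Lambda}\Big(\av{j_v}+\av{j_w}-\nu\av{\partial_r\mu}-\nu\av{\mu/r}\Big).
\end{equation}
The field $v$ will enter the local energy balance through the functions
\[
g=\frac{\eta'(a/R)}{R\Lambda}\av{j_v},\qquad V=v^r\partial_r\chi .
\]
We have no pointwise bounds on them that are uniform in $\nu$. However, their local averages grow only logarithmically.

\begin{lemma}\label{L8}
For $s\le1$, we have $\|M_sg\|_{L^\infty}+\|M_sV\|_{L^\infty}\lesssim R^{-\eps}\log(8/s)$.
\end{lemma}

\begin{proof}
If $M_sV(x)\neq0$, then $B_s(x)$ lies in a ball of radius $2s$ whose center has coordinates $y_0=(\rho,z_0)$ with $\rho\in\G$. By Lemma \ref{L1}, the mean of $|\BS\sigma|$ over this ball is bounded by a multiple of the mean of $J_\infty*\sigma$ over the disc of radius $2s$ around $y_0$. By \eqref{good2}, the latter is at most
\[
C\int_\HH\frac{\sigma(y)\,dy}{s+|y-y_0|}\lesssim\Lambda\log\frac8s .
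\]
Together with \eqref{vB} and $\Lambda/R=R^{-\eps}$, this proves the bound for $V$.

To treat $g$, we claim that for every interval $[r_1,r_2]\subset I'$ of length $l\le2$,
\begin{equation}\label{momentum}
\Big|\int_{r_1}^{r_2}\av{j_v}\,dr\Big|\lesssim\Lambda^2\,l\log\frac8l .
\end{equation}
We first prove this for any two good radii $r_1<r_2$ at distance $l\le2$. The integral then equals $\int_S\sigma v^r\,dy$, where $S=\HH\cap\{r_1<r<r_2\}$, and $\int_S\sigma\,dy\le4\Lambda l$. By \eqref{vB}, we may replace $v$ by $\BS\sigma$. The interaction of $S$ with itself is estimated by symmetrization and \eqref{anti}:
\[
\Big|\int_S\int_SG(y,\bar y)\sigma(y)\sigma(\bar y)\,d\bar ydy\Big|\lesssim\frac{(\Lambda l)^2}R .
\]
The interaction of $S$ with $\{\bar r>r_2\}$ is at most
\[
\int_{r_1}^{r_2}\!\int_{r_2}^\infty\frac{\mu(r)\mu(\bar r)}{\bar r-r}\,d\bar rdr\le\Big(\int_{r_2-l}^{r_2+l}\frac{\mu\,dr}{|r-r_2|^{1/2}}\Big)^2+4\Lambda l\int_{r_2+l}^\infty\frac{\mu\,d\bar r}{\bar r-r_2}.
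\]
Here we used $\bar r-r\ge(\bar r-r_2)^{1/2}(r_2-r)^{1/2}$ for $\bar r\le r_2+l$. By \eqref{good2}, the right-hand side is at most $C\Lambda^2l\log(8/l)$. The region $\{\bar r<r_1\}$ is treated in the same way.

In particular, $|\av{j_v}|\lesssim\Lambda^2\log(8/l)$ on any gap of length $l$ that meets $I'$. So \eqref{momentum} also holds for subintervals of such gaps. A general interval is the union of at most two subintervals of gaps and one interval with good end points. Since $l\log(8/l)$ increases on $(0,2]$, the claim follows.

Finally, $M_sg(x)=(R\Lambda)^{-1}\int\av{j_v}\psi\,dr$, where $\psi(r)$ is $\eta'(a(r)/R)$ times the integral of $\phi_s(x-\cdot)$ over the cylinder of radius $r$. The function $\psi$ is Lipschitz with $|\psi'|\lesssim s^{-2}$, and it is supported in a subinterval of $I'$ of length at most $2s$. An integration by parts and \eqref{momentum} give the bound for $g$.
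\end{proof}

The second ingredient is that little energy can concentrate near good radii. We write $N_s=\{x:\operatorname{dist}(r,\G)\le s\}$.

\begin{lemma}\label{L9}
(i) Let $\kappa=\frac18(1-\frac1{2\alpha})>0$. For $|h|\le s\le1$,
\[
\|u(\cdot+h)-u\|_{L^2(N_s)}\lesssim\min(1,R^2s^\kappa).
\]
(ii) If $q<2$, then $\int_{\{|r-\rho|\le s\}}|u|^2\,dx\lesssim sR^{3/2}$ for all $\rho\in\G$ and $s>0$.
\end{lemma}

\begin{proof}
(i) The bound by a constant is the energy bound. Let $\ell=\sqrt s$ and $f=|\omega|\one_{N_{3\ell}}$. The increment of $M_\ell u$ has $L^2$ norm at most $Cs/\ell=C\ell$. On $N_{2s}$ we have $|u-M_\ell u|\le J_\ell*f$. Hence
\[
\|u(\cdot+h)-u\|_{L^2(N_s)}^2\lesssim\ell^2+R\|J_\ell*f\|_{L^2(\R^2)}^2 .
\]
By Lemma \ref{L4}, applied to the convex function $|\xi|\log^\alpha(e+|\xi|)$, we have $\int f\log^\alpha(e+f)\,dy\lesssim\log^\alpha R$. H\"older's inequality then gives, for every $E\subset\R^2$,
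\[
\int_E\Phi(f)\,dy\lesssim\Big(\int_Ef\,dy\Big)^{1-\frac1{2\alpha}}\log^{1/2}R .
\]
A disc $D$ of radius $2\ell$ that meets $N_{3\ell}$ lies in a strip $|r-\rho|\le7\ell$ with $\rho\in\G$. We use \eqref{good} for $\sigma$. For $\tau$ we use \eqref{sigmatau}, which also holds with $4/3$ in place of $q$. This gives
\[
\int_Df\,dy\lesssim\Lambda\ell+R^{1/4}\ell^{1/2}\lesssim Rs^{1/4}.
\]
Lemma \ref{L2} now yields $\|J_\ell*f\|_{L^2}^2\lesssim s^{2\kappa}R\log R$, which proves (i).

(ii) Let $\delta=R^{-3/2}$. For $s\ge\delta$ the claim follows from the energy bound, so let $s<\delta$. Write $\sigma=\sigma_1+\sigma_2$ with $\sigma_1=\sigma\one_{|r-\rho|\le2s}$. By Lemma \ref{L1},
\[
|u|\le|M_\delta u|+J_\delta*\tau+J_\delta*\sigma_2+J_\delta*\sigma_1 .
\]
By Jensen's inequality, $\int_{\{|r-\rho|\le s\}}|M_\delta u|^2dx\lesssim s/\delta$, as required. For each of the other three terms, it suffices to bound the integral of its square over $\HH\cap\{|r-\rho|\le s\}$ by $CsR^{1/2}$.

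Fix $r$ with $|r-\rho|\le s$. We have $\|J_\delta(h,\cdot)\|_{L^{m'}(dz)}\lesssim|h|^{-1/m}\one_{|h|\le\delta}$, and $1/q'-1/m=3/2-2/q>0$. Young's inequality in $z$, H\"older's inequality in $h$ and \eqref{sigmatau} give
\[
\|J_\delta*\tau(r,\cdot)\|_{L^2(dz)}\lesssim\int_{-\delta}^\delta\frac{\|\tau(r-h,\cdot)\|_{L^q(dz)}}{|h|^{1/m}}\,dh\lesssim\delta^{\frac32-\frac2q}R^{\frac1{q'}}=R^{\frac2q-\frac54}\le R^{1/4}.
\]
On the support of $\sigma_2$ we have $|\bar r-r|\ge|\bar r-\rho|/2$. Since $\|J_\delta(h,\cdot)\|_{L^2(dz)}\lesssim|h|^{-1/2}\one_{|h|\le\delta}$, estimate \eqref{good2} gives
\[
\|J_\delta*\sigma_2(r,\cdot)\|_{L^2(dz)}\lesssim\int_{\rho-2\delta}^{\rho+2\delta}\frac{\mu\,d\bar r}{|\bar r-\rho|^{1/2}}\lesssim\Lambda\sqrt\delta\le R^{1/4}.
\]
For $\sigma_1$, let $\iota=\eps/3$ and define $n\in(1,p)$ by $1/n=1-\iota+\iota/p$. The kernel $J_1$ belongs to every Lebesgue space with exponent below $2$, so $\|J_\delta*\sigma_1\|_{L^2(\R^2)}\lesssim\|\sigma_1\|_{L^n(\HH)}$. Interpolating between \eqref{good} and \eqref{sigmatau}, we get
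\[
\|\sigma_1\|_{L^n(\HH)}^2\lesssim(\Lambda s)^{2-2\iota}R^{2\iota}\le s\Lambda^2\delta^{1-2\iota}R^{2\iota}=sR^{\frac12-2\eps+5\iota}\le sR^{1/2}.\qedhere
\]
\end{proof}

We can now bound both the energy and the dissipation outside a large cylinder.

\begin{lemma}\label{L10}
For all $t\in[0,T]$,
\[
\int_{\{r>3R\}}|u(t)|^2\,dx+2\nu\int_0^t\!\!\int_{\{r>3R\}}|\nabla u|^2\,dxdt'\le\int_{\{r>R\}}|u_0|^2\,dx+CR^{-\eps}\log^2R .
\]
\end{lemma}

\begin{proof}
Let $H=\frac12|u|^2+P$, where $P=\partial_i\partial_j(-\Delta)^{-1}(u_iu_j)$ is the pressure, and let $\mathcal E(r)=\pi r\int|u|^2\,dz$. By Lemmas \ref{L7} and \ref{LA}(iii), the function $t\mapsto\int\chi|u|^2\,dx$ is locally Lipschitz for $t>0$. By \eqref{NSE} and \eqref{dtchi}, for almost every $t$,
\begin{equation}\label{balance}
\frac d{dt}\int\chi\frac{|u|^2}2\,dx+\nu\int\chi|\nabla u|^2\,dx=F_1+F_2+F_3+F_4+F_5,
\end{equation}
where
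\begin{gather*}
F_1=\int\frac{|u|^2}2g\,dx,\qquad F_2=\int HV\,dx,\qquad F_3=\int Hw^r\partial_r\chi\,dx,\\
F_4=\frac1{R\Lambda}\int_I\eta'(a/R)\,\mathcal E\av{j_w}\,dr,\\
F_5=-\nu\int\partial_r\chi\,u\cdot\partial_ru\,dx-\frac\nu{R\Lambda}\int_I\eta'(a/R)\,\mathcal E\,\big(\av{\partial_r\mu}+\av{\mu/r}\big)\,dr.
\end{gather*}
Sums over $s$ will run through $s=1,\frac12,\frac14,\dots$. We note that
\begin{equation}\label{sum}
\sum_s\min(1,R^2s^\kappa)\log\frac8s\lesssim\log^2R .
\end{equation}
Moreover, by Lemma \ref{L9}(i) and the energy bound,
\begin{equation}\label{incr}
\sup_{|h|\le s}\|(u\otimes u)(\cdot+h)-u\otimes u\|_{L^1(N_s)}\lesssim\min(1,R^2s^\kappa).
\end{equation}

\emph{Step 1. The term $F_1$.} We insert the telescoping identity
\[
1=M_1(2-M_1)+\sum_s(M_{s/2}-M_s)(2-M_s-M_{s/2}),
\]
which holds strongly on $L^1$. This is allowed because $g$ is bounded for fixed $\nu$ and $t$. In each product, we put the first factor on $g$ and the second on $|u|^2$. By Lemma \ref{L8}, the leading term contributes $O(R^{-\eps})$.

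The function $g$ is constant on every interval that is disjoint from $\G$. Hence $(M_{s/2}-M_s)g$ vanishes outside $N_s$, and Lemma \ref{L8} bounds it on $N_s$. The norm of $(2-M_s-M_{s/2})|u|^2$ in $L^1(N_s)$ is bounded by \eqref{incr}. By \eqref{sum}, we obtain $|F_1|\lesssim R^{-\eps}\log^2R$.

\emph{Step 2. The term $F_2$.} Both $H$ and $V$ belong to $L^2(\R^3)$, so
\[
F_2=\int M_1H\,M_1V\,dx+\sum_s\int(M_{s/2}-M_s)H\,(M_{s/2}+M_s)V\,dx .
\]
The function $M_1H$ is the convolution of $u\otimes u$ with a kernel bounded by $C(1+|x|)^{-3}$. The integral of any translate of this bound over $\{r<4R\}$ is $O(\log R)$. By Lemma \ref{L8}, the first term is $O(R^{-\eps}\log R)$.

The function $\phi_{s/2}-\phi_s$ is radial and has mean zero. By Newton's theorem, its Newtonian potential is supported in $\overline{B_s}$. Therefore $(M_{s/2}-M_s)H$ is the convolution of $u\otimes u$ with a kernel that is supported in $\overline{B_s}$, has mean zero, and has $L^1$ norm independent of $s$. Its norm in $L^1(N_s)$ is thus bounded by \eqref{incr}. The other factor, $(M_{s/2}+M_s)V$, is supported in $N_s$. Lemma \ref{L8} and \eqref{sum} give $|F_2|\lesssim R^{-\eps}\log^2R$.

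\emph{Step 3. The term $F_3$.} If $q>2$, then $F_3=F_4=0$. In this step and the next, we thus assume $q<2$. Let $Z=\{r<8R\}$. Since $m=q^*$ and $p\le q$, Lemma \ref{L3} gives
\begin{equation}\label{wm}
\|w\|_{L^m(Z)}+\|u\|_{L^{p^*}(Z)}\lesssim R^{1/2}.
\end{equation}
We have $\frac1{2m'}=(1-\frac\vartheta2)\frac12+\frac\vartheta2\frac1{p^*}$, and so $\|u\|_{L^{2m'}(Z)}^2\lesssim R^{\vartheta/2}$. The part of $P$ generated by $\one_Zu\otimes u$ is bounded in $L^{m'}$ by the Calder\'on--Zygmund inequality. On $\{r<4R\}$, the other part is bounded by the convolution of $|u|^2$ with $C|x|^{-3}\one_{|x|\ge4R}$, whose $L^{m'}$ norm is $O(1)$. Hence
\begin{equation}\label{Hm}
\|H\|_{L^{m'}(\{r<4R\})}\lesssim R^{\vartheta/2},
\end{equation}
and $|F_3|\lesssim R^{-1+\vartheta/2+1/2}=R^{-2\eps}$.

\emph{Step 4. The term $F_4$.} The function $\eta'(a/R)\av{j_w}$ is constant on gaps, so we may replace $\mathcal E$ by $\av{\mathcal E}$ in $F_4$. We have $\|\av{\mathcal E}\|_{L^1(I)}\lesssim1$, and Lemma \ref{L9}(ii) gives $\av{\mathcal E}\lesssim R^{3/2}$ on $I'$. Therefore
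\[
\|\av{\mathcal E}\|_{L^{1/(1-\vartheta)}(I')}\lesssim R^{3\vartheta/2}.
\]
Since $(1-\vartheta)+\vartheta/p+1/m=1$, H\"older's inequality yields
\[
|\av{j_w}|\le\av\mu^{1-\vartheta}\Big\langle\int\sigma^p\,dz\Big\rangle^{\vartheta/p}\Big\langle\int|w|^m\,dz\Big\rangle^{1/m}.
\]
By \eqref{good}, $\av\mu\le4\Lambda$ on $I'$. We apply H\"older's inequality in $r$ and use \eqref{sigmatau} and \eqref{wm}. This gives
\[
\|\av{j_w}\|_{L^{1/\vartheta}(I')}\lesssim\Lambda^{1-\vartheta}R^{\vartheta/p'}R^{1/2-1/m}=\Lambda^{1-\vartheta}R^{1/2}.
\]
Altogether, $|F_4|\lesssim R^{-1/2+3\vartheta/2}\Lambda^{-\vartheta}=R^{-2\eps+\eps\vartheta}\le R^{-\eps}$.

\emph{Step 5. The term $F_5$, and conclusion.} The term containing $\av{\mu/r}$ is nonpositive. Next, $\av{\partial_r\mu}=\partial_r\tilde\mu$, where $\tilde\mu$ is the Lipschitz function that equals $\mu$ on $\mathcal C$ and is affine on gaps. By \eqref{good}, $0\le\tilde\mu\le\Lambda$ on $I'$. After an integration by parts we find
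\[
F_5\le\frac{C\nu}R\big(\|u\|_{L^2}\|\nabla u\|_{L^2}+\|u\|_{L^2}^2\big).
\]
By Lemma \ref{L7}, the time integral of the right-hand side is $O(1/R)$.

We now integrate \eqref{balance} over $(t_0,t)$ and use $\one_{r>3R}\le\chi\le\one_{r>R}$. Since $u$ is continuous in $L^2$, we may let $t_0\to0$, and the lemma follows.
\end{proof}

It remains to combine this estimate with the results for bounded cylinders.

\begin{proof}[Proof of Theorem \ref{T3}]
We restore the index $\nu$ and claim that
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{k\to\infty}\Big(\sup_{t\le T}\int_{\{r>3R\}}|u_{\nu_k}|^2\,dx+\nu_k\int_0^T\!\!\int_{\{r>3R\}}|\nabla u_{\nu_k}|^2\,dxdt\Big)=0.
\end{equation}
Under \eqref{pq}, this follows from Lemma \ref{L10}.

If $p=q=4/3$, we follow \cite{BCK} and use the fixed cut-off $\chi=\eta(r/R)$. The viscous error again integrates to $O(1/R)$. The proof of \eqref{Hm} applies with $m=4$ and $\vartheta=1$. Together with Lemma \ref{L3} on $\{2R<r<3R\}$, it gives
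\[
\Big|\int H u_\nu^r\,\partial_r\chi\,dx\Big|\lesssim\|\xi_\nu\|_{L^{4/3}(\{r>R\})}+R^{-1/4}.
\]
By Theorem \ref{T2}, $\xi_{\nu_k}$ converges in $C([0,T];L^{4/3})$. So the right-hand side tends to zero as $R\to\infty$, uniformly in $k$ and $t$. This proves \eqref{tail} in this case as well.

We have $\|\nabla u_\nu\|_{L^2(\R^3)}=\|\omega_\nu\|_{L^2(\R^3)}$ and $\omega_\nu^2\le2|\nabla u_\nu|^2$. Hence \eqref{tail} and Lemma \ref{L6} show that the total dissipation tends to zero. By Lemma \ref{L7}, $\|u_{\nu_k}(t)\|_{L^2}\to\|u_0\|_{L^2}$ for all $t\le T$.

The kernel $(\ell+|y|)^{-1}$ is square integrable on vertical strips of width $3R$, uniformly in their position. Lemma \ref{L1} and Theorem \ref{T2} therefore give
\[
\sup_{t\le T}\|M_\ell(u_{\nu_k}-u)\|_{L^2(\{r<3R\})}\le C(\ell,R)\sup_{t\le T}\|\xi_{\nu_k}-\xi\|_{L^1(\R^3)}\to0 .
\]
By \eqref{high}, it follows that $u_{\nu_k}\to u$ in $C([0,T];L^2(\{r<3R\}))$ for every $R$. By \eqref{tail} and Fatou's lemma, the convergence holds in $C([0,T];L^2(\R^3))$. Consequently $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$.
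\end{proof}

\section*{Appendix: The projection onto monotone functions}

The following facts are familiar from the study of sticky particles \cite{BG,NaSa}. We prove them in the form used above.

Let $I$ be a compact interval, and let $b\in C^1((0,\infty)\times I)$ satisfy $\partial_rb\le1$. At each time, define $B$, $A$, $a$, $\mathcal C$, the gaps and $\av\cdot$ as in Section \ref{S7}.

\begin{lemma}\label{LA}
(i) We have $a=b$ at every point of $\mathcal C$ in the interior of $I$. On each gap $(\rho_1,\rho_2)$, the function $a$ is constant and $b(\rho_2)\le a\le b(\rho_1)$. Moreover, $a$ is Lipschitz in $r$, with $0\le\partial_ra\le1$.

\noindent(ii) If $\rho\in\mathcal C$ and $[\rho-s,\rho+s]\subset I$, then $\int(s-|r-\rho|)_+\partial_rb\,dr\ge0$.

\noindent(iii) The map $t\mapsto a(t)\in L^2(I)$ is locally Lipschitz, and $\partial_ta=\av{\partial_tb}$ for almost every $t$.
\end{lemma}

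\begin{proof}
(i) The convex envelope $A$ agrees with $B$ at the ends of $I$ and is affine on gaps. The function $D=B-A\ge0$ vanishes at both ends of a gap, which gives $b(\rho_2)\le a\le b(\rho_1)$. At an interior contact point, the one-sided derivatives satisfy $A'_+\le b\le A'_-$, and convexity forces equality. So $a$ is continuous and nondecreasing.

If $r_1<r_2$ are interior points that do not lie in one gap, there are contact points $r_1\le\rho_1\le\rho_2\le r_2$ with $a(r_i)=b(\rho_i)$. Hence $a(r_2)-a(r_1)\le r_2-r_1$.

(ii) The integral equals $B(\rho+s)+B(\rho-s)-2B(\rho)$. This is at least the same expression for $A$, which is nonnegative.

(iii) Let $\tilde a$ and $\tilde b$ be the functions at another time. Since $D$ vanishes on $\partial I$ and $D\,\partial_ra=0$,
\[
\int_I(b-a)(\tilde a-a)\,dr=-\int_ID\,\partial_r\tilde a\,dr\le0 .
\]
Adding the inequality with the two times exchanged gives $\|\tilde a-a\|_{L^2}\le\|\tilde b-b\|_{L^2}$. So $a$ is locally Lipschitz with values in $L^2(I)$, and thus differentiable at almost every $t$. Fix such a time.

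Let $\varphi\ge0$ be a test function supported in a gap at time $t$. The function $t'\mapsto-\int a(t')\varphi'\,dr$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. Hence $\partial_ta$ is constant on the gap.

Similarly, if $\rho\in\mathcal C$ at time $t$, then $t'\mapsto D(t',\rho)=\int_{\min I}^\rho(b-a)(t')\,dr$ has a minimum at $t$. Thus the absolutely continuous function $\rho\mapsto\int_{\min I}^\rho(\partial_tb-\partial_ta)\,dr$ vanishes on $\mathcal C$. It follows that $\partial_ta=\partial_tb$ almost everywhere on $\mathcal C$, and that $\partial_ta$ and $\partial_tb$ have the same mean on each gap.
\end{proof}

\end{document}
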